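\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\D{\mathrel{\mathscr{D}}}
\def\R{\mathrel{\mathscr{R}}}
\def\L{\mathrel{\mathscr{L}}}
\def\tR{\mathrel{\widetilde{\mathscr{R}}}}
\def\tL{\mathrel{\widetilde{\mathscr{L}}}}
\def\cE{\mathcal{E}}
\def\ol#1{\overline{#1}}
\def\ig#1{\mathsf{IG}(#1)}

\begin{document}

\title[The word problem for free idempotent generated semigroups]
{A short proof of the group-theoretical description of the word problem for free idempotent generated semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang, Dolinka and Gould proved that the word problem for the free idempotent generated semigroup $\ig{\cE}$ over a finite
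biordered set $\cE$ is equivalent to a family of constraint satisfaction problems over its maximal subgroups, with computable
rational constraints. We give a short proof. Its main step shows that multiplying adjacent regular factors is a confluent
rewriting process, up to sliding an element from one factor to the next. This step does not need finiteness, and as an
application we find that $\ig{\cE}$ is weakly abundant and satisfies the congruence condition for every biordered set $\cE$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be the set of idempotents of a semigroup. In many familiar cases, such as the singular self-maps of a finite set
\cite{Ho} and the singular square matrices over a field \cite{Er}, the whole semigroup is generated by $E$. Nambooripad \cite{Na}
singled out the part of the multiplication that governs how the idempotents fit together. Call $\{e,f\}\subseteq E$ a
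\emph{basic pair} if $ef$ or $fe$ belongs to $\{e,f\}$. Then $ef$ is again idempotent, and we denote it by $e\ast f$. The partial
algebra $\cE=(E,\ast)$ is a \emph{biordered set}, and the \emph{free idempotent generated semigroup} over it is
$$
\ig{\cE}=\langle\, E \mid ef=e\ast f \text{ for all basic pairs }\{e,f\}\,\rangle .
$$

Research on these semigroups first concentrated on their maximal subgroups. Brittenham, Margolis and Meakin \cite{BMM} found one
that is not free, and Gray and Ru\v{s}kuc \cite{GR} showed that all groups occur. Dolinka, Gray and Ru\v{s}kuc \cite{DGR} then
turned to the word problem. For finite $\cE$ they reduced its restriction to regular elements to the word problems of the
maximal subgroups, and showed that no such reduction exists for the problem as a whole. The complete description is due to Yang,
Dolinka and Gould \cite[Theorem 5.2]{YDG}: equality in $\ig{\cE}$ is expressed by a chain of constraints, each given by a rational
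subset of a direct product of two maximal subgroups. Dolinka's later papers \cite{Do1,Do2} build on this theorem, and the
proof in \cite{YDG} is the only one we know of.

The hard part of that proof compares two coarsest factorisations of words into regular factors. It follows a factorisation
through the defining relations, and then shows, by an induction with many cases, that the cut points and certain distinguished
letters of two factorisations interlace. Here we replace this analysis by one observation. If $x,y,z,xy,yz$ are regular and $xyz$
is not, then $xy\R x$ and $yz\L z$. So the two ways of shortening $(x,y,z)$, namely $(xy,z)$ and $(x,yz)$, differ by moving $y$
across the comma without changing the $\D$-class of either term. There is no other obstruction to confluence, and Newman's Lemma
does the rest. The argument is arranged as follows.
\begin{itemize}
\item Sect.~\ref{sec:prelim} lists the results we quote, and proves that a regular product $xy$ in $\ig{\cE}$ is
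$\R$-related to $x$ or $\L$-related to $y$.
\item Sect.~\ref{sec:seq} contains the confluence argument. \textbf{Theorem \ref{thm:nf}} gives a normal form up to sliding,
for an arbitrary biordered set.
\item Sect.~\ref{sec:Rees} computes the product of a regular element and an idempotent in Rees coordinates. Neither the rewriting
of regular elements as products of idempotents from their own $\D$-class nor singular squares, both used at this stage in
\cite{YDG}, are needed.
\item Sect.~\ref{sec:contact} deduces the theorem of Yang, Dolinka and Gould, which is our \textbf{Theorem \ref{thm:main}},
and the resulting equivalence of decision problems.
\item Sect.~\ref{sec:appl} is not part of that proof. There \textbf{Theorem \ref{thm:Fountain}} removes the finiteness
hypothesis from another result of \cite{YDG}.
\end{itemize}

No result of \cite{YDG} is assumed, but several of the ingredients are not ours. Irreducible r-sequences, the sliding of letters,
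contact automata and the problem $\mathbf{P}$ all come from \cite{YDG}, and the bookkeeping in Sect.~\ref{sec:contact} is
essentially the same as there. Lemma \ref{lem:seed} is \cite[Theorem 3.6]{DGR}, whose argument goes back to Easdown, Sapir and
Volkov \cite[Lemma 3]{ESV}, and Proposition \ref{pro:act} is a coordinate form of \cite[Proposition 2.2]{DGR}. We prove both.
Rewriting modulo an equivalence is a standard technique \cite{Hu}, and Yang and Gould \cite{YG} used confluence on words to obtain
normal forms over special biordered sets, such as semilattices. Our contribution is to apply it to sequences of regular elements,
where it works for all biordered sets. Numbered references to \cite{DGR,ESV,YDG} follow the arXiv versions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S=\ig{\cE}$. We assume that $\cE$ is finite only where we say so. The element of $S$ represented by a word
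$w\in E^+$ is its \emph{value} $\ol{w}$.

\subsection*{Green's relations}

We use the following facts, valid in any semigroup \cite[Chapter 2]{HoBook}. The relation $\R$ is a left congruence and $\L$ is a
right congruence. An element that is $\R$- or $\L$-related to a regular element is regular. The $\R$-class and the $\L$-class of a
regular element contain idempotents, and an idempotent is a left identity for its $\R$-class and a right identity for its
$\L$-class. Directly from the definitions,
\begin{equation}\label{eq:prefix}
xst\R x\ \Rightarrow\ xs\R x, \qquad\qquad tsy\L y\ \Rightarrow\ sy\L y .
\end{equation}

\subsection*{Quoted results}

By Easdown's theorem \cite{Ea}, the generators of $S$ are distinct, they are the only idempotents of $S$, and the biordered set
they form is $\cE$. We therefore regard $E$ as the set of idempotents of $S$.

The groups in the main theorem are given by the following Rees matrix representation of a single regular $\D$-class. See
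\cite[Theorem 5]{GR} and \cite[Lemma 3.1, Theorems 3.10 and 4.2]{DGR}.

\begin{thm}\label{thm:coord}
Let $\cE$ be finite, and let $D$ be a regular $\D$-class of $S$ with maximal subgroup $G$. Index the $\R$-classes and $\L$-classes
of $D$ as $R_i$ $(i\in I)$ and $L_\lambda$ $(\lambda\in\Lambda)$, and let $K$ be the set of pairs $(i,\lambda)$ for which
$R_i\cap L_\lambda$ contains an idempotent $e_{i\lambda}$. From $\cE$ one can compute, for every such $D$, the family
$(e_{i\lambda})$ and a finite presentation of $G$ on generators $f_{i\lambda}$, $(i,\lambda)\in K$, with the following property.
The set $D$ can be identified with $I\times G\times\Lambda$ so that $(i,g,\lambda)\in R_i\cap L_\lambda$ and
$$
(i,g,\lambda)(j,h,\mu)=(i,gf_{j\lambda}^{-1}h,\mu)\qquad\text{whenever }(j,\lambda)\in K.
$$
In particular, $e_{i\lambda}=(i,f_{i\lambda},\lambda)$.
\end{thm}

We also need two general results. Let $\to$ be a relation with no infinite chain $a_1\to a_2\to\cdots$. Suppose that whenever
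$a\to b$ and $a\to c$, some element can be reached from both $b$ and $c$ in zero or more steps. \emph{Newman's Lemma} \cite{Ne}
says that each class of the equivalence generated by $\to$ then contains exactly one element with no successor.

A subset of a monoid is \emph{rational} if it can be built from finite sets by unions, products and generation of submonoids. By
\emph{Kleene's Theorem} \cite{HU}, the paths between two given vertices of a finite directed graph form a rational subset of the
free monoid on the edges, and an expression for it can be computed.

\subsection*{Regular products}

The displayed occurrence of a letter $e$ in a word $uev$, where $u,v$ may be empty, is a \emph{seed} if $\ol{ue}\L e\R\ol{ev}$.

\begin{lem}\label{lem:seed}
Every word with regular value has a seed.
\end{lem}

\begin{proof}
Let $\ol{w}$ be regular, and take $d\in E$ with $d\R\ol{w}$. The word $dw$ has the same value as $w$, and its first letter is a
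seed. So it is enough to show that, for $g=e\ast f$, the word $uefv$ has a seed if and only if $ugv$ has one. A letter of $u$ or
$v$ is a seed of both words or of neither, so only $e,f,g$ need attention.

Suppose that $g\R e$. Each of $e,g$ is a right multiple of the other, so $\ol{ue}\L e$ if and only if $\ol{ug}\L g$. Also
$\ol{efv}=\ol{gv}$. Hence $e$ is a seed of $uefv$ if and only if $g$ is a seed of $ugv$. Dually, if $g\L f$, then $f$ is a seed
if and only if $g$ is.

One of these two suppositions always holds: if $e\in\{ef,fe\}$ then $ge=e$, and if $f\in\{ef,fe\}$ then $fg=f$. So if $g$ is a
seed, then $e$ or $f$ is a seed. Conversely, if $e$ is a seed then $g\R e$ by \eqref{eq:prefix}, and if $f$ is a seed then
$g\L f$. In both cases $g$ is a seed.
\end{proof}

\begin{cor}\label{cor:dich}
If $x,y\in S$ and $xy$ is regular, then $xy\R x$ or $xy\L y$.
\end{cor}

\begin{proof}
Concatenate a word for $x$ and a word for $y$, and take a seed $e$ of the result. By symmetry, assume that it lies in the word for
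$x$, and write that word as $uev$. Then $\ol{ev}\,y\R e$, so $\ol{ev}\,y\R\ol{ev}$ by \eqref{eq:prefix}. Multiplying on the left by
the letters of $u$ gives $xy\R x$.
\end{proof}

\section{Irreducible r-sequences and confluence}\label{sec:seq}

An \emph{r-sequence} is a non-empty finite sequence $(x_1,\dots,x_m)$ of regular elements of $S$, and its \emph{value} is
$x_1\cdots x_m$. We consider two operations on r-sequences. Each acts on two adjacent terms and preserves the value.
\begin{itemize}
\item A \emph{merge} replaces $x,y$ by the single term $xy$, provided that $xy$ is regular. We write $\alpha\to\beta$ if $\beta$
arises from $\alpha$ by one merge.
\item A \emph{slide} of $s\in S$ replaces $x,sy$ by $xs,y$, or conversely, provided that $xs\R x$ and $sy\L y$. We write
$\alpha\sim\beta$ if $\beta$ arises from $\alpha$ by zero or more slides.
\end{itemize}
An r-sequence is \emph{irreducible} if it admits no merge. Since merges shorten sequences, every element of $S$ is the value of an
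irreducible r-sequence. In \cite{YDG} irreducibility means that no product of two or more consecutive terms is regular. Our first
lemma shows that the two definitions agree.

\begin{lem}\label{lem:merge}
If $m\geq2$ and the r-sequence $(x_1,\dots,x_m)$ has regular value, then it admits a merge.
\end{lem}

\begin{proof}
This is clear for $m=2$. For $m>2$, Corollary \ref{cor:dich} shows that the value is $\R$-related to $x_1$ or $\L$-related to
$x_2\cdots x_m$. In the first case $x_1x_2\R x_1$ by \eqref{eq:prefix}, so $x_1x_2$ is regular. In the second case $x_2\cdots x_m$
is regular, and we use induction.
\end{proof}

\begin{lem}\label{lem:commute}
If $\alpha\sim\beta$ and $\alpha\to\alpha'$, then $\beta\to\beta'$ for some $\beta'\sim\alpha'$.
\end{lem}

\begin{proof}
We may assume that $\alpha$ and $\beta$ differ by one slide, so that one has $x,sy$ where the other has $xs,y$. We merge $\beta$ at
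the same place as $\alpha$. If the merge involves neither of these two terms, the two operations commute. If it involves both,
then both merges produce $xsy$, and $\beta'=\alpha'$. Otherwise, by symmetry, it involves the first of them and the preceding term
$z$. Since $zxs\R zx$, one of these two products is regular exactly when the other is, so the merge applies to $\beta$ as well.
The resulting pairs $zx,sy$ and $zxs,y$ differ by a slide.
\end{proof}

\begin{lem}\label{lem:overlap}
If $\alpha\to\beta$ and $\alpha\to\gamma$, then $\beta\sim\gamma$, or $\beta\to\delta$ and $\gamma\to\delta$ for some $\delta$.
\end{lem}

\begin{proof}
This is clear if the two merges are equal or have no term in common. Otherwise they turn consecutive terms $x,y,z$ into $xy,z$ and
into $x,yz$. If $xyz$ is regular, both pairs merge to it. Suppose that it is not. We cannot have $xy\L y$, since then $xyz\L yz$
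would be regular. Hence $xy\R x$ by Corollary \ref{cor:dich}, and dually $yz\L z$. So the two pairs differ by a slide of $y$.
\end{proof}

\begin{thm}\label{thm:nf}
Let $\cE$ be any biordered set. Irreducible r-sequences $\alpha$ and $\beta$ have the same value if and only if $\alpha\sim\beta$.
\end{thm}

\begin{proof}
Slides preserve values, so assume that the values of $\alpha$ and $\beta$ are equal. Regard each word over $E$ as the r-sequence of
its letters. By Lemma \ref{lem:merge}, a word with regular value can be merged into a single term. Choosing a word for each term,
we see that $\alpha$ and $\beta$ arise by merges from words $u$ and $v$ with $\ol{u}=\ol{v}$. An application of a defining relation
of $S$ is a merge or the reverse of one. So $\alpha$ and $\beta$ are connected by merges and their reverses.

Now consider the relation induced by $\to$ on $\sim$-classes. It decreases length, so it has no infinite chain. By Lemma
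\ref{lem:commute}, any step out of a class can be made from any chosen member of that class. Hence Lemma \ref{lem:overlap} gives
the remaining hypothesis of Newman's Lemma, and the classes of $\alpha$ and $\beta$ have no successors. These two classes are
connected, so they are equal.
\end{proof}

The next statement is now immediate from the definition of a slide. It recovers the invariance of the \emph{$\D$-fingerprint}
$(D_{x_1},\dots,D_{x_m})$, proved for finite $\cE$ in \cite[Theorem 3.4]{YDG}.

\begin{cor}\label{cor:finger}
If irreducible r-sequences $(x_1,\dots,x_m)$ and $(y_1,\dots,y_n)$ have the same value, then $m=n$ and $x_k\D y_k$ for all $k$.
Moreover, $x_1\R y_1$ and $x_m\L y_m$. \qed
\end{cor}

\begin{rmk}\label{rmk:letters}
The relation $\sim$ is generated by slides of elements of $E$. Indeed, write $s=e_1\cdots e_n$. If $xs\R x$ and $sy\L y$, then
\eqref{eq:prefix} gives $xe_1\cdots e_k\R x$ and $e_k\cdots e_ny\L y$ for all $k$. So the letters of $s$ can be slid one at a time.
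\end{rmk}

\section{Computing in Rees coordinates}\label{sec:Rees}

In this section and the next, $\cE$ is finite, and regular elements are written as triples by Theorem \ref{thm:coord}. Group
elements are specified by words in the generators $f_{i\lambda}$ and their inverses.

Fix a regular $\D$-class $D$ and $e\in E$. If $h\in E$ satisfies $eh=h$, then $he$ is an idempotent, and $he\R h$ because $heh=h$.
For $\lambda\in\Lambda$, we say that $\lambda\cdot e$ is \emph{defined} if $ee_{k\lambda}=e_{k\lambda}$ for some $(k,\lambda)\in K$.
In that case we fix one such $k$. Then $e_{k\lambda}e=e_{k\mu}$ for some $\mu$, and we put
$$
\lambda\cdot e=\mu,\qquad \omega_{\lambda,e}=f_{k\lambda}^{-1}f_{k\mu}.
$$
Dually, for $i\in I$, we say that $e\cdot i$ is defined if $e_{i\nu}e=e_{i\nu}$ for some $(i,\nu)\in K$. We fix one such $\nu$,
write $ee_{i\nu}=e_{j\nu}$, and put
$$
e\cdot i=j,\qquad \omega_{e,i}=f_{j\nu}f_{i\nu}^{-1}.
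$$
Only products of basic pairs occur here, so all these data can be read off from $\cE$.

\begin{pro}\label{pro:act}
Let $x=(i,g,\lambda)\in D$ and $e\in E$.
\begin{itemize}
\item[(i)] We have $xe\R x$ if and only if $\lambda\cdot e$ is defined, and then $xe=(i,g\omega_{\lambda,e},\lambda\cdot e)$.
\item[(ii)] We have $ex\L x$ if and only if $e\cdot i$ is defined, and then $ex=(e\cdot i,\omega_{e,i}g,\lambda)$.
\end{itemize}
\end{pro}

\begin{proof}
We prove (i), as (ii) is dual. If $\lambda\cdot e$ is defined then, with $k,\mu$ as above,
$$
xe=xe_{k\lambda}e=xe_{k\mu}=(i,gf_{k\lambda}^{-1}f_{k\mu},\mu)\R x.
$$
Conversely, suppose that $xet=x$ for some $t\in S^1$, and take an idempotent $d\L x$. As $d$ is a left multiple of $x$, we have
$det=d$. So $h=etd$ satisfies $h^2=h$, $dh=d$, $hd=h$ and $eh=h$. Thus $h$ is an idempotent of $L_\lambda$ with $eh=h$, and
$\lambda\cdot e$ is defined.
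\end{proof}

\begin{pro}\label{pro:alg}
There is an algorithm converting a word into an irreducible r-sequence of triples with the same value. There is also one converting
a triple into a word that represents it.
\end{pro}

\begin{proof}
Start with the sequence of letters, written as triples $(i,f_{i\lambda},\lambda)$, and merge for as long as possible, keeping with
each term the subword it came from. By Corollary \ref{cor:dich}, adjacent terms $x,y$ can be merged exactly when $xy\R x$ or
$xy\L y$. Apply Proposition \ref{pro:act}(i) to $x$ and the successive letters of the word for $y$. By \eqref{eq:prefix}, this
decides whether $xy\R x$, and if so it gives the triple of $xy$. The condition $xy\L y$ is handled dually.

For the second algorithm, run the first on all words while enumerating the equalities that hold in the finitely presented group
$G$. Stop when some output is found to be the given triple. By Lemma \ref{lem:merge}, this will happen.
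\end{proof}

\section{Contact automata and the main theorem}\label{sec:contact}

Let $D,D'$ be regular $\D$-classes, identified with $I\times G\times\Lambda$ and $I'\times G'\times\Lambda'$. We write
$G\times G'^{\partial}$ for the group on $G\times G'$ with product $(a,b)(c,d)=(ac,db)$. The \emph{contact automaton}
$\mathcal{A}(D,D')$ is the following finite directed graph, labelled by elements of this group. Its vertex set is
$\Lambda\times I'$. For all $e\in E$, $\lambda\in\Lambda$ and $i\in I'$ such that $\lambda\cdot e$ and $e\cdot i$ are defined, it has
an edge
$$
(\lambda,\,e\cdot i)\longrightarrow(\lambda\cdot e,\,i)\qquad\text{with label }(\omega_{\lambda,e},\,\omega_{e,i}^{-1}),
$$
and an opposite edge with the inverse label. The label of a path, in which edges may repeat, is the product of the labels of its
edges. Empty paths have label $(1,1)$. Let $\rho(\lambda,i;\mu,j)$ be the set of labels of paths from $(\lambda,i)$ to $(\mu,j)$.

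\begin{lem}\label{lem:edge}
The slides of elements of $E$ between a term in $D$ and a following term in $D'$ are exactly the replacements
$$
(l,g,\lambda),\ (i,h,\nu)\quad\longmapsto\quad(l,ga,\mu),\ (j,bh,\nu),
$$
where $\mathcal{A}(D,D')$ has an edge from $(\lambda,i)$ to $(\mu,j)$ with label $(a,b)$, and $l,g,h,\nu$ are arbitrary.
\end{lem}

\begin{proof}
By Proposition \ref{pro:act}, the slides of $e$ are the interchanges of a pair
$$
(l,g,\lambda),\ (e\cdot i,\omega_{e,i}h,\nu)\qquad\text{with}\qquad(l,g\omega_{\lambda,e},\lambda\cdot e),\ (i,h,\nu),
$$
where $\lambda\cdot e$ and $e\cdot i$ are defined. As $g$ and $h$ range over $G$ and $G'$, so do $g\omega_{\lambda,e}$ and
$\omega_{e,i}h$. The two directions of the interchange therefore give the replacements belonging to the two edges above.
\end{proof}

Given finitely presented groups $G_1,\dots,G_m$ and rational subsets $\rho_k\subseteq G_k\times G_{k+1}^\partial$ for $1\leq k<m$,
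the problem $\mathbf{P}(G_1,\dots,G_m;\rho_1,\dots,\rho_{m-1})$ of \cite{YDG} can be stated as follows.

\medskip
\noindent INPUT: $g_k,h_k\in G_k$ for $1\leq k\leq m$.\\
OUTPUT: Whether there are $t_k\in G_k$, $1\leq k\leq m$, with $t_1=1$, $t_m=h_mg_m^{-1}$ and
\begin{equation}\label{eq:P}
(g_k^{-1}t_k^{-1}h_k,\ t_{k+1})\in\rho_k\qquad(1\leq k<m).
\end{equation}

\noindent For $m=1$ this is the word problem of $G_1$, and for $m=2$ it is the membership problem for $\rho_1$.

\begin{thm}[Yang, Dolinka and Gould]\label{thm:main}
Let $\cE$ be a finite biordered set, and let $D_1,\dots,D_m$ be regular $\D$-classes of $\ig{\cE}$ with maximal subgroups
$G_1,\dots,G_m$. The sets $\rho_k(\lambda,i;\mu,j)$ of path labels in $\mathcal{A}(D_k,D_{k+1})$ are rational subsets of
$G_k\times G_{k+1}^\partial$, effectively computable from $\cE$. If the elements $(i_k,g_k,\lambda_k)\in D_k$ and the elements
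$(j_k,h_k,\mu_k)\in D_k$ form two irreducible r-sequences, then
$$
(i_1,g_1,\lambda_1)\cdots(i_m,g_m,\lambda_m)=(j_1,h_1,\mu_1)\cdots(j_m,h_m,\mu_m)
$$
holds in $\ig{\cE}$ if and only if $i_1=j_1$, $\lambda_m=\mu_m$, and the problem
\begin{equation}\label{eq:inst}
\mathbf{P}\bigl(G_1,\dots,G_m;\rho_1(\lambda_1,i_2;\mu_1,j_2),\dots,\rho_{m-1}(\lambda_{m-1},i_m;\mu_{m-1},j_m)\bigr)
\end{equation}
has a positive answer on the input $g_k,h_k$ $(1\leq k\leq m)$.
\end{thm}

\begin{proof}
The automata are finite and computable from $\cE$. Kleene's Theorem gives a rational expression for the paths between two vertices,
and replacing each edge by its label gives one for $\rho_k(\lambda,i;\mu,j)$.

By Theorem \ref{thm:nf} and Remark \ref{rmk:letters}, the products are equal if and only if the first sequence can be turned into
the second by slides of elements of $E$. By Lemma \ref{lem:edge}, such a slide between terms $k$ and $k+1$ moves the pair of indices
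adjacent to that comma along an edge of $\mathcal{A}(D_k,D_{k+1})$, and any edge leaving that pair is available. The slide
multiplies the $k$th group entry on the right and the next one on the left, and it changes nothing else. So the two outer indices
never change, and slides at different commas commute.

A series of slides therefore amounts to choosing, independently for each $k<m$, a path in $\mathcal{A}(D_k,D_{k+1})$ that starts at
$(\lambda_k,i_{k+1})$. Call its label $(s_k,t_{k+1})$, and put $t_1=1$ and $s_m=1$. The $k$th group entry becomes $t_kg_ks_k$.
Hence the second sequence can be reached if and only if $i_1=j_1$, $\lambda_m=\mu_m$, and we can choose
$$
(s_k,t_{k+1})\in\rho_k(\lambda_k,i_{k+1};\mu_k,j_{k+1})\qquad(1\leq k<m)
$$
so that $t_kg_ks_k=h_k$ for all $k\leq m$. These equations say that $s_k=g_k^{-1}t_k^{-1}h_k$ for $k<m$ and that
$t_m=h_mg_m^{-1}$. Substituting for $s_k$ gives \eqref{eq:P}.
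\end{proof}

\begin{cor}\label{cor:equiv}
For finite $\cE$, the word problem of $\ig{\cE}$ and the family of problems \eqref{eq:inst} arising from pairs of irreducible
r-sequences are effectively reducible to each other.
\end{cor}

\begin{proof}
Given two words, convert them into irreducible r-sequences of triples by Proposition \ref{pro:alg}. If the $\D$-fingerprints or the
outer indices differ, then so do the values, by Corollary \ref{cor:finger}. Otherwise Theorem \ref{thm:main} leaves one instance
of \eqref{eq:inst}.

For the converse, note that $x\L x'$ and $y\R y'$ imply $xy\L x'y\R x'y'$. So the irreducibility of a sequence of triples depends
only on its $\D$-classes and its inner indices. Given any input for \eqref{eq:inst}, we may thus form the two sequences with that
input as group entries and with $i_1=j_1$ and $\lambda_m=\mu_m$, and they are irreducible. Convert them into words by Proposition
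\ref{pro:alg}. By Theorem \ref{thm:main}, the answer is positive exactly when these words have the same value.
\end{proof}

\section{Application: weak abundance without finiteness}\label{sec:appl}

We return to an arbitrary biordered set. For $a,b\in S$, write $a\tR b$ if $ea=a\Leftrightarrow eb=b$ for all $e\in E$, and define
$\tL$ dually. The semigroup is \emph{weakly abundant} if every class of $\tR$ and of $\tL$ contains an idempotent. It satisfies the
\emph{congruence condition} if $\tR$ is a left congruence and $\tL$ is a right congruence. Both properties were proved for
$\ig{\cE}$ in \cite{YG} when $\cE$ comes from a band, and in \cite[Theorem 7.3]{YDG} when $\cE$ is finite.

\begin{thm}\label{thm:Fountain}
For every biordered set $\cE$, the semigroup $\ig{\cE}$ is weakly abundant and satisfies the congruence condition.
\end{thm}

\begin{proof}
By duality it suffices to consider $\tR$. Let $a\in S$ be the value of an irreducible r-sequence $(x_1,\dots,x_m)$, and let $R(a)$ be
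the $\R$-class of $x_1$. This is well defined by Corollary \ref{cor:finger}. We claim that, for $e\in E$,
\begin{equation}\label{eq:head}
R(ea)=\begin{cases}R_{ex_1}&\text{if $ex_1$ is regular,}\\ R_e&\text{otherwise.}\end{cases}
\end{equation}
In the second case $(e,x_1,\dots,x_m)$ is irreducible. In the first, take the largest $k$ for which $z=ex_1\cdots x_k$ is
$\R$-related to $ex_1$. Suppose that $k<m$ and $zx_{k+1}$ is regular. Then $zx_{k+1}\L x_{k+1}$, by Corollary \ref{cor:dich} and the
choice of $k$. By \eqref{eq:prefix} we get $x_kx_{k+1}\L x_{k+1}$, which contradicts irreducibility. So $(z,x_{k+1},\dots,x_m)$ is
irreducible, and the claim follows.

If $ex_1=x_1$ then $ea=a$. Conversely, if $ea=a$ then $x_1\in R(ea)\subseteq eS$ by \eqref{eq:head}, so $ex_1=x_1$. Thus $a$ is
$\tR$-related to $x_1$, and hence to the idempotents of $R(a)$. This gives weak abundance.

On idempotents $\tR$ coincides with $\R$, so $a\tR b$ if and only if $R(a)=R(b)$. Since $\R$ is a left congruence,
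\eqref{eq:head} shows that $R(ea)$ depends only on $e$ and $R(a)$. As $E$ generates $S$, the relation $\tR$ is a left congruence.
\end{proof}

\end{document}
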